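\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\numberwithin{equation}{section}
\newenvironment{Proof}{\par\medskip\noindent{\em Proof.} \rm}{\hfill$\square$\par\medbreak}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Wasserstein distance estimates for jump-diffusion processes
by a one-step comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the bounds of Breton and Privault on the Wasserstein
and smooth Wasserstein distances between an It\^o process with jumps and a
jump-diffusion process. Both processes are compared with the same Euler scheme,
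so that the Kolmogorov equation and the regularity theory of stochastic flows
are not needed. The Wasserstein bound is obtained for coefficients that are
only Lipschitz.
\end{abstract}

\section{Introduction}
An It\^o process can be compared with a Markov process by evaluating the
coefficients of the latter along the paths of the former. This idea was used in
\cite{EJS} to order option prices in diffusion models, and in \cite{BR} for
semimartingales with jumps. Distance bounds in terms of characteristics were
proved by Breton and Privault, in \cite{BP22} for stochastic integrals and in
\cite{BP} when the target process solves a stochastic differential equation.
Sharp bounds of this kind for infinitely divisible laws appear in
\cite{Autran}. The purpose of this note is to give a simpler proof of the main
results of \cite{BP}.

\medskip

The two processes to be compared on $[0,T]$ are
\begin{equation}\label{eq:X}
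X_t=X_0+\int_0^t u_s\,ds+\int_0^t\sigma_s\,dB_s
+\int_0^t\!\int_\real y\,\big(\mu(ds,dy)-\nu_s(dy)ds\big)
\end{equation}
and a solution of
\begin{equation}\label{eq:X*}
X^*_t=X_0+\int_0^t u^*(s,X^*_s)\,ds+\int_0^t\sigma^*(s,X^*_s)\,dB_s
+\int_0^t\!\int_\real g^*(s,X^*_{s^-},y)\,\widetilde N^*(ds,dy),
\end{equation}
where
\begin{itemize}
\item $B$ is a Brownian motion and $X_0$ is square integrable;
\item $u,\sigma$ are progressively measurable and $\mu$ is a jump measure with
compensator $\nu_t(dy)dt$, such that
\begin{equation}\label{eq:int}
\E\left[\int_0^T\Big(|u_t|+\sigma_t^2+\int_\real y^2\nu_t(dy)\Big)dt\right]<\infty;
\end{equation}
\item $u^*,\sigma^*,g^*$ are deterministic measurable functions, and
$\widetilde N^*$ is a compensated Poisson random measure with intensity
$\widehat\nu^*(t,dy)dt$.
\end{itemize}
Write $\nu^*(t,x,\cdot)$ for the image of $\widehat\nu^*(t,\cdot)$ under
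$g^*(t,x,\cdot)$, and put $\widetilde\nu_t(dy):=y^2\nu_t(dy)$ and
$\widetilde\nu^*(t,x,dy):=y^2\nu^*(t,x,dy)$. The discrepancy between the two
sets of characteristics is measured by
\begin{gather*}
\theta_u:=\E\left[\int_0^T|u_t-u^*(t,X_t)|\,dt\right],\qquad
\theta_\sigma:=\E\left[\int_0^T|\sigma_t^2-\sigma^*(t,X_t)^2|\,dt\right],\\
\theta_\nu:=\E\left[\int_0^T d_{\rm FM}\big(\widetilde\nu_t,
\widetilde\nu^*(t,X_t,\cdot)\big)\,dt\right],
\end{gather*}
with distances as defined in Section~\ref{sec:prelim}. We assume that these
three numbers are finite, as the bounds below are otherwise void.

\medskip

Theorem~\ref{th:smooth} states that, for coefficients with three bounded
derivatives,
\begin{equation}\label{eq:W3}
d_{\rm W_3}(X_T,X^*_T)\le C(\theta_u+\theta_\sigma+\theta_\nu),
\end{equation}
which is Theorem~3.1 of \cite{BP}. Theorem~\ref{th:W} states that, for
Lipschitz coefficients,
\begin{equation}\label{eq:W}
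d_{\rm W}(X_T,X^*_T)\le
C\big(\theta_u+\theta_\sigma^{1/2}+\theta_\nu^{1/3}+\theta_\nu^{1/2}\big).
\end{equation}
This contains Proposition~3.2 and Theorem~3.3 of \cite{BP}, and dispenses with
the differentiability assumptions made there.

\medskip

The proof in \cite{BP} applies the It\^o formula to the solution of the backward
Kolmogorov equation of $X^*$, taken from \cite{GS}. Three derivatives of this
solution are controlled by the flow estimates of \cite{BP20}, which rest on
\cite{BGJ}. The Wasserstein bound then requires the solution of a cubic equation
and an asymptotic analysis by cases.

Our starting point is that an exact solution of the backward equation is not
needed. If $Q_k$ denotes the $k$-th step of the Euler scheme of \eqref{eq:X*},
any smooth functions with $f_{k-1}\ge Q_kf_k$ give an upper bound on
$\E[f_n(X_T)]$, see Lemma~\ref{lem:comp}. The same lemma applies to $X^*$, whose
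discrepancies vanish, so we need neither the Markov property of $X^*$ nor a
convergence theorem for the scheme. For each of \eqref{eq:W3} and \eqref{eq:W},
the functions $f_k$ are built by a backward recursion and controlled by a
Cauchy--Schwarz inequality over a single step.

\medskip

Several ingredients are borrowed. The estimate of the jump term by the
Fortet--Mourier distance is that of \cite{BP}. Telescoping along a grid is
Lindeberg's method, familiar from the weak error analysis of Euler schemes
\cite{TT,PT}. The use of a sum of squared derivatives in Lemma~\ref{lem:step} is
a discrete form of Bernstein's method, see e.g.\ \cite{LB}. The supersolutions
in Theorem~\ref{th:W} come from Krylov's technique of shaking the coefficients
\cite{Krylov}; see \cite{BJ} for its application to schemes, \cite{JKL} for
jump-diffusions, and \cite{JM} for a recent discrete-time version. Our
contribution is to combine these ideas into a self-contained proof of the bounds
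of \cite{BP}.

\medskip

Section~\ref{sec:prelim} contains the assumptions and the one-step derivative
estimate. The bounds are proved in Section~\ref{sec:bounds} and tested on two
examples in Section~\ref{sec:ex}. An elementary continuity estimate is checked
in the Appendix.

\section{Preliminaries and notation}\label{sec:prelim}
\subsubsection*{Jump-diffusion processes}
All processes refer to one filtration satisfying the usual conditions. In
particular, $B$ and $\widetilde N^*$ are independent. We use two sets of
hypotheses.

\medskip\noindent
{\bf Assumption (L):} {\em There is a constant $L$ such that, for all $t,x,x'$,
\begin{multline*}
|u^*(t,x)-u^*(t,x')|^2+|\sigma^*(t,x)-\sigma^*(t,x')|^2\\
+\int_\real|g^*(t,x,y)-g^*(t,x',y)|^2\,\widehat\nu^*(t,dy)\le L^2|x-x'|^2,
\end{multline*}
and $\kappa(t):=1+|u^*(t,0)|+\sigma^*(t,0)^2
+\int_\real g^*(t,0,y)^2\,\widehat\nu^*(t,dy)$ is integrable on $[0,T]$.}

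\medskip\noindent
{\bf Assumption (S):} {\em In addition to {\rm (L)}, the coefficients are of
class ${\cal C}^3$ in $x$, and there is a function $\psi$ such that, for
$j=1,2,3$ and all $t,x,y$,
$$
|\partial_x^ju^*|+|\partial_x^j\sigma^*|\le L,\qquad
|\partial_x^jg^*(t,x,y)|\le\psi(y),\qquad
\int_\real(\psi^2+\psi^6)(y)\,\widehat\nu^*(t,dy)\le L.
$$}

\noindent
The integrability of $\kappa$ is no restriction. It follows from the Lipschitz
bound, from \eqref{eq:int} and from $\theta_u+\theta_\sigma+\theta_\nu<\infty$,
because the paths of $X$ are bounded and $d_{\rm FM}$ dominates the difference
of total masses.

Hence the hypotheses of \cite{BP}, namely a Lipschitz drift and the conditions
$(A_3)$ and (D) there, imply (L). They imply (S) when $(A_3)$ is understood as in
\cite{BP20}, where it also bounds the derivatives of the drift. The drift is
omitted from the statement of $(A_3)$ in \cite{BP}, but the flow estimate quoted
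there requires it, and \eqref{eq:W3} is false for a general Lipschitz drift, see
Section~\ref{sec:ex}.

Under (L), the It\^o isometry and Gronwall's lemma, applied to stopped
processes, give the usual bound $\sup_t\E[|X^*_t|^2]<\infty$. Therefore
\begin{equation}\label{eq:self}
X^*\text{ is itself of the form \eqref{eq:X}, \eqref{eq:int}, with }
\theta_u=\theta_\sigma=\theta_\nu=0.
\end{equation}

Let ${\cal C}^3_b$ be the set of ${\cal C}^3$ functions $f$ for which
$f',f'',f'''$ are bounded. For such $f$, set
\begin{equation}\label{eq:taylor}
{\cal T}_f(z,y):=f(z+y)-f(z)-yf'(z)=y^2\int_0^1(1-\tau)f''(z+\tau y)\,d\tau
\end{equation}
and
\begin{align*}
{\cal L}_tf(z)&:=u_tf'(z)+\tfrac12\sigma_t^2f''(z)
+\int_\real{\cal T}_f(z,y)\,\nu_t(dy),\\
{\cal L}^*_{t,x}f(z)&:=u^*(t,x)f'(z)+\tfrac12\sigma^*(t,x)^2f''(z)
+\int_\real{\cal T}_f(z,y)\,\nu^*(t,x,dy).
\end{align*}
The letter $C$ denotes constants that depend only on $L$ and $T$.

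\subsubsection*{Regularity of the Euler step}
For $n\ge T$, let $\delta:=T/n\le1$ and $t_k:=k\delta$. Freezing the
coefficients at a point $x$, we define
$$
\Delta_{s,t}(x):=\int_s^tu^*(r,x)\,dr+\int_s^t\sigma^*(r,x)\,dB_r
+\int_s^t\!\int_\real g^*(r,x,y)\,\widetilde N^*(dr,dy)
$$
and, for Lipschitz $f$ and $k=1,\dots,n$,
$$
\Delta_k:=\Delta_{t_{k-1},t_k},\qquad Q_kf(x):=\E\big[f(x+\Delta_k(x))\big].
$$
Under (L), the It\^o isometry gives
\begin{equation}\label{eq:lip}
\big|\E[\Delta_k(x)-\Delta_k(x')]\big|\le L\delta|x-x'|,\qquad
\E\big[|\Delta_k(x)-\Delta_k(x')|^2\big]\le L^2\delta|x-x'|^2.
\end{equation}
The next lemma is needed only for \eqref{eq:W3}. For $f\in{\cal C}^3_b$, let
$Jf:=(f',f'',f''')^\top$ and $\|f\|:=\sup_x|Jf(x)|$, where $|\cdot|$ is the
Euclidean norm. This choice of norm makes the centered terms of order
$\sqrt\delta$ disappear.

\begin{lemma}\label{lem:step}
Under {\rm (S)}, the operator $Q_k$ maps ${\cal C}^3_b$ to itself and
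$\|Q_kf\|\le(1+C\delta)\|f\|$.
\end{lemma}
\begin{Proof}
For $j=1,2,3$, define $\xi_j(x)$ like $\Delta_k(x)$, with the coefficients
replaced by their $j$-th derivatives in $x$. By the L\'evy--Khintchine formula,
an integral $\int b\,dt+\int c\,dB+\iint\ell\,d\widetilde N^*$ with
deterministic integrands has cumulants
$$
\int b\,dt,\qquad \int c^2dt+\iint\ell^2\,d\widehat\nu^*dt,\qquad
\iint\ell^p\,d\widehat\nu^*dt\quad(3\le p\le6),
$$
provided that $b,c$ are bounded and $\ell^2+\ell^6$ is integrable. Moments are
polynomials without constant term in the cumulants, so (S) gives
\begin{equation}\label{eq:mom}
|\E[\xi_j]|+\E[\xi_j^2+\xi_j^6]\le C\delta,\qquad j=1,2,3.
\end{equation}
The same formulas, applied to increments and difference quotients in $x$, show
by dominated convergence that $x\mapsto\Delta_k(x)-\Delta_k(0)$ is a
${\cal C}^3$ map into $L^6(\Omega)$, with derivatives $\xi_1,\xi_2,\xi_3$. By
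H\"older's inequality we may thus differentiate three times under the
expectation, and the chain rule reads
$$
J(Q_kf)(x)=\E\big[A\,Jf(x+\Delta_k(x))\big],\qquad
A:=\begin{pmatrix}1+\xi_1&0&0\\ \xi_2&(1+\xi_1)^2&0\\
\xi_3&3(1+\xi_1)\xi_2&(1+\xi_1)^3\end{pmatrix}.
$$
The entries of $AA^\top-I$ are polynomials in $\xi_1,\xi_2,\xi_3$ of degree at
most $6$, without constant term. A monomial of degree between $2$ and $6$ is
bounded in absolute value by $\sum_j(\xi_j^2+\xi_j^6)$, so by \eqref{eq:mom} the
entries of $\E[AA^\top]-I$ are bounded by $C\delta$. For every unit vector
$e\in\real^3$, it follows that
$$
|e\cdot J(Q_kf)(x)|\le\|f\|\,\E[|A^\top e|]
\le\|f\|\big(e\cdot\E[AA^\top]e\big)^{1/2}\le(1+C\delta)\|f\|.
$$
\end{Proof}

\subsubsection*{Distances between measures}
Each of our distances has the form $\sup_h|\int h\,dm-\int h\,dm'|$, and is
applied to random variables through their laws. The supremum is taken over
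\begin{itemize}
\item $\|h\|_\infty+{\rm Lip}(h)\le1$ for the Fortet--Mourier distance
$d_{\rm FM}$;
\item ${\rm Lip}(h)\le1$ for the Wasserstein distance $d_{\rm W}$;
\item $h\in{\cal C}^3$ with $\|h^{(j)}\|_\infty\le1$, $0\le j\le3$, for the
smooth Wasserstein distance $d_{\rm W_3}$.
\end{itemize}

\section{Wasserstein bounds for It\^o processes with jumps}\label{sec:bounds}
Both theorems follow from one comparison with supersolutions of the Euler
scheme.

\begin{lemma}[Comparison]\label{lem:comp}
Assume {\rm (L)} and fix $M_1,M_2,M_3>0$. For each $n\ge T$, let
$f_0,\dots,f_n\in{\cal C}^3_b$ be functions, which may depend on $n$, such that
$\|f_k^{(j)}\|_\infty\le M_j$ for $j=1,2,3$ and $f_{k-1}\ge Q_kf_k$ for
$1\le k\le n$. Then
\begin{equation}\label{eq:comp}
\limsup_{n\to\infty}\E[f_n(X_T)-f_0(X_0)]
\le M_1\theta_u+M_2\theta_\sigma+(M_2+M_3)\theta_\nu.
\end{equation}
\end{lemma}
\begin{Proof}
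By \eqref{eq:taylor}, the function $y\mapsto{\cal T}_{f_k}(z,y)/y^2$ is bounded
by $M_2$ and is $M_3$-Lipschitz. Hence
$|{\cal L}_tf_k(X_t)-{\cal L}^*_{t,X_t}f_k(X_t)|\le\gamma_t$, where
$$
\gamma_t:=M_1|u_t-u^*(t,X_t)|+M_2|\sigma_t^2-\sigma^*(t,X_t)^2|
+(M_2+M_3)\,d_{\rm FM}\big(\widetilde\nu_t,\widetilde\nu^*(t,X_t,\cdot)\big).
$$
Note that $\E[\int_0^T\gamma_t\,dt]$ is the right-hand side of \eqref{eq:comp}.

For $t\in(t_{k-1},t_k]$, let $\underline t:=t_{k-1}$ and
$G_t(x):=\E[{\cal L}^*_{t,x}f_k(x+\Delta_{\underline t,t}(x))]$. The It\^o
formula, applied to the frozen process and then to $X$, gives
\begin{align*}
f_{k-1}(x)\ge Q_kf_k(x)&=f_k(x)+\int_{t_{k-1}}^{t_k}G_t(x)\,dt,\\
f_k(X_{t_k})&=f_k(X_{t_{k-1}})+\int_{t_{k-1}}^{t_k}{\cal L}_tf_k(X_t)\,dt+Z_k,
\end{align*}
where $Z_k$ is the sum of the martingale integrals of $\sigma_tf_k'(X_t)$ and of
$f_k(X_{t^-}+y)-f_k(X_{t^-})$ over $(t_{k-1},t_k]$. These integrands are bounded
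by $M_1|\sigma_t|$ and $M_1|y|$, so by \eqref{eq:int} the sum $\sum_kZ_k$ is
centered and bounded in $L^2$, uniformly in $n$. Taking $x=X_{t_{k-1}}$,
subtracting and summing over $k$, we get
\begin{align*}
W_n&:=f_n(X_T)-f_0(X_0)-\sum_{k=1}^nZ_k-\int_0^T\gamma_t\,dt\\
&\phantom{:}\le\sum_{k=1}^n\int_{t_{k-1}}^{t_k}
\big({\cal L}^*_{t,X_t}f_k(X_t)-G_t(X_{\underline t})\big)\,dt.
\end{align*}
On the event $\{\sup_t|X_t|\le R\}$, Lemma~\ref{lem:freeze} bounds the last sum
by $C_R\int_0^T\kappa(t)(|X_t-X_{\underline t}|+\omega(\delta))\,dt$. This tends
to zero by dominated convergence, since a c\`adl\`ag path has countably many
jumps. As $R$ is arbitrary, $\limsup_nW_n\le0$ almost surely.

It remains to pass to expectations. The variables $W_n-\E[W_n]$ are uniformly
integrable, because $f_0,f_n$ are $M_1$-Lipschitz, $X_0$, $X_T$ and
$\int_0^T\gamma_t\,dt$ are integrable, and $\sum_kZ_k$ is bounded in $L^2$. For
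$\eta>0$, the events $E_n:=\{W_n\le\eta\}$ satisfy $\pp(E_n)\to1$, so
$$
\pp(E_n)\,\E[W_n]=\E[W_n{\bf 1}_{E_n}]
+\E\big[(W_n-\E[W_n]){\bf 1}_{E_n^c}\big]\le\eta+o(1).
$$
Thus $\limsup_n\E[W_n]\le0$, which is \eqref{eq:comp}.
\end{Proof}

\begin{theorem}[Smooth Wasserstein bound]\label{th:smooth}
Under {\rm (S)} we have
$$
d_{\rm W_3}(X_T,X^*_T)\le C(\theta_u+\theta_\sigma+\theta_\nu).
$$
\end{theorem}
\begin{Proof}
Let $h$ be a test function for $d_{\rm W_3}$, and set $f_n:=h$ and
$f_{k-1}:=Q_kf_k$. By Lemma~\ref{lem:step},
$\|f_k\|\le(1+C\delta)^n\|h\|\le\sqrt3\,e^{CT}$. We apply Lemma~\ref{lem:comp}
to $X$ with the functions $f_k$, and by \eqref{eq:self} to $X^*$ with the
functions $-f_k$:
$$
\limsup_{n\to\infty}\E[h(X_T)-f_0(X_0)]\le C(\theta_u+\theta_\sigma+\theta_\nu),
\qquad
\limsup_{n\to\infty}\E[f_0(X_0)-h(X^*_T)]\le0.
$$
Adding these inequalities and taking the supremum over $h$, whose class is
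stable under $h\mapsto-h$, proves the claim.
\end{Proof}

When the coefficients are only Lipschitz, the functions $Q_k\cdots Q_nh$ need
not be smooth, and mollifying them destroys the recursion because the
coefficients depend on $x$. Following Krylov, we first take a supremum over
small shifts of the coefficients. The inequality $f_{k-1}\ge Q_kf_k$ then
survives mollification.

\begin{theorem}[Wasserstein bound]\label{th:W}
Under {\rm (L)} we have
$$
d_{\rm W}(X_T,X^*_T)\le
C\big(\theta_u+\theta_\sigma^{1/2}+\theta_\nu^{1/3}+\theta_\nu^{1/2}\big).
$$
In particular, if $\theta_u+\theta_\sigma+\theta_\nu\le K$, then
\begin{equation}\label{eq:WK}
d_{\rm W}(X_T,X^*_T)\le
C(3+K^{1/6})\max\big(\theta_u,\theta_\sigma^{1/2},\theta_\nu^{1/3}\big).
\end{equation}
\end{theorem}
\begin{Proof}
Let ${\rm Lip}(h)\le1$, and define functions on $\real^2$ by
\begin{equation}\label{eq:V}
V_n(x,r):=h(x),\qquad
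V_{k-1}(x,r):=\sup_{|a|\le1}\E\big[V_k\big(x+\Delta_k(x+ar),r\big)\big].
\end{equation}
At $r=0$ the recursion is linear, and $V_0(\cdot,0)=P_nh$ with
$P_n:=Q_1\cdots Q_n$. Given two points $(x,r)$, $(x',r')$ at Euclidean distance
$d$ and $|a|\le1$, put $D:=\Delta_k(x+ar)-\Delta_k(x'+ar')$. By \eqref{eq:lip},
$$
\E\big[(x-x'+D)^2+(r-r')^2\big]=d^2+2(x-x')\E[D]+\E[D^2]\le(1+C\delta)d^2.
$$
The Cauchy--Schwarz inequality now gives
${\rm Lip}(V_{k-1})\le(1+C\delta){\rm Lip}(V_k)$, so that
${\rm Lip}(V_k)\le C$ for all $k$ and $n$.

Fix a smooth probability density $\rho$ supported in $[-1,1]$, let $\eps>0$, and
set
$$
f_k(x):=\int_{-1}^1V_k(x-\eps a,\eps)\rho(a)\,da.
$$
By \eqref{eq:V}, for every $|a|\le1$ we have
$$
V_{k-1}(x-\eps a,\eps)\ge\E\big[V_k\big(x-\eps a+\Delta_k(x),\eps\big)\big],
$$
and integration against $\rho$ yields $f_{k-1}\ge Q_kf_k$. Since the $V_k$ are
$C$-Lipschitz, we also have
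$$
\|f_k^{(j)}\|_\infty\le C\eps^{1-j}\quad(j=1,2,3),\qquad
f_n\ge h-\eps,\qquad f_0\le P_nh+C\eps.
$$
Lemma~\ref{lem:comp} therefore shows that
\begin{equation}\label{eq:eps}
\limsup_{n\to\infty}\E[h(X_T)-P_nh(X_0)]\le
C\Big(\eps+\theta_u+\frac{\theta_\sigma+\theta_\nu}{\eps}
+\frac{\theta_\nu}{\eps^2}\Big).
\end{equation}
By \eqref{eq:self}, the same inequality for $X^*$ and $-h$ reads
$\limsup_n\E[P_nh(X_0)-h(X^*_T)]\le C\eps$. Adding the two, we find that
$d_{\rm W}(X_T,X^*_T)$ is bounded by the right-hand side of \eqref{eq:eps}, with
a larger $C$. We conclude by taking
$\eps:=\theta_\sigma^{1/2}+\theta_\nu^{1/3}+\theta_\nu^{1/2}$, or by letting
$\eps\to0$ if this number vanishes. Finally, \eqref{eq:WK} follows from
$\theta_\nu^{1/2}\le K^{1/6}\theta_\nu^{1/3}$.
\end{Proof}

Inequality \eqref{eq:WK} is Theorem~3.3 of \cite{BP}. Proposition~3.2 there
follows as well, since each term in \eqref{eq:W} is at most
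$\max(\Theta,\Theta^{1/3})$ with $\Theta:=\theta_u+\theta_\sigma+\theta_\nu$.

\section{Application to two jump-diffusion models}\label{sec:ex}
The following examples show why Theorem~\ref{th:smooth} needs a condition on the
drift, and that the exponents in \eqref{eq:WK} cannot be increased under (L). In
both of them $X_0=0$, and $L$ does not depend on the parameter $\eps>0$.

\subsubsection*{A Lipschitz drift}
Take $u^*(t,x)=|x|$ and $\sigma^*=g^*=0$, so that $X^*=0$. Let $X:=\eps Y$,
where $dY_t=|Y_t|dt+dB_t$ and $Y_0=0$. Then $\theta_u=\theta_\nu=0$ and
$\theta_\sigma=\eps^2T$, whereas, as $\eps\to0$,
$$
d_{\rm W}(X_T,X^*_T)\ge d_{\rm W_3}(X_T,X^*_T)\ge\E[\sin(\eps Y_T)]
\sim\eps\,\E[Y_T]=\eps\int_0^T\E[|Y_t|]\,dt.
$$
The last integral is positive. Hence \eqref{eq:W3} fails for this drift, and the
power $\theta_\sigma^{1/2}$ in \eqref{eq:WK} is attained.

\subsubsection*{Reflected Poisson jumps}
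Let $X^*_t:=\eps(N_t-t)$ for a standard Poisson process $N$, and let $X:=-X^*$.
The measures $\widetilde\nu^*$ and $\widetilde\nu$ are atoms of mass $\eps^2$ at
$\eps$ and $-\eps$, so $\theta_u=\theta_\sigma=0$ and $\theta_\nu\le2\eps^3T$.
On the other hand, $d_{\rm W}(X_T,X^*_T)=\eps\,d_{\rm W}(T-N_T,N_T-T)$ is a
positive multiple of $\eps$. The power $\theta_\nu^{1/3}$ is therefore attained,
in agreement with the sharp bounds of \cite{Autran}.

\appendix
\section{Appendix}
Under (L), let $\omega(\delta)$ be the supremum of
$\int_s^t\kappa+(\int_s^t\kappa)^{1/2}$ over $0\le s\le t\le T$ with
$t-s\le\delta$. Since $\kappa$ is integrable, $\omega(\delta)\to0$ as
$\delta\to0$.

\begin{lemma}[Freezing the coefficients]\label{lem:freeze}
Assume {\rm (L)}, and let $f\in{\cal C}^3_b$ with $\|f^{(j)}\|_\infty\le M_j$
for $j=1,2,3$. For $|x|,|x'|\le R$ and $0\le t-s\le\delta$ we have
$$
\big|\E\big[{\cal L}^*_{t,x}f(x+\Delta_{s,t}(x))\big]-{\cal L}^*_{t,x'}f(x')\big|
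\le C_R\,\kappa(t)\big(|x-x'|+\omega(\delta)\big),
$$
where $C_R$ depends only on $R,L,M_1,M_2,M_3$.
\end{lemma}
\begin{Proof}
For $|x|\le R$, Assumption (L) gives
\begin{equation}\label{eq:growth}
|u^*(t,x)|+\sigma^*(t,x)^2+\int_\real g^*(t,x,y)^2\,\widehat\nu^*(t,dy)
\le C_R\,\kappa(t).
\end{equation}
Since $|\partial_z{\cal T}_f(z,b)|\le M_3b^2$ and
$|\partial_b{\cal T}_f(z,b)|\le M_2|b|$, we have
$$
|{\cal T}_f(z,b)-{\cal T}_f(z',b')|\le M_3b^2|z-z'|+M_2(|b|+|b'|)|b-b'|.
$$
Take $b=g^*(t,x,y)$ and $b'=g^*(t,x',y)$, and integrate against
$\widehat\nu^*(t,dy)$. By (L), \eqref{eq:growth} and the Cauchy--Schwarz
inequality, the jump part of ${\cal L}^*_{t,x}f(z)-{\cal L}^*_{t,x'}f(z')$ is
bounded by $C_R\kappa(t)(|x-x'|+|z-z'|)$ for all $z,z'\in\real$. The drift and
diffusion parts obey the same bound, because $f'$ and $f''$ are bounded and
Lipschitz. We now take $z=x+\Delta_{s,t}(x)$ and $z'=x'$, and use
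$\E[|\Delta_{s,t}(x)|]\le C_R\,\omega(\delta)$, which follows from
\eqref{eq:growth} and the It\^o isometry.
\end{Proof}

\footnotesize
\begin{thebibliography}{99}

\bibitem{Autran} A.~Autran. Second-order Wasserstein response for L\'evy laws.
Preprint arXiv:2610.01411, 2026.

\bibitem{BJ} G.~Barles and E.R.~Jakobsen. On the convergence rate of
approximation schemes for Hamilton--Jacobi--Bellman equations.
{\em M2AN Math. Model. Numer. Anal.}, 36, 2002.

\bibitem{BR} J.~Bergenthum and L.~R\"uschendorf. Comparison of semimartingales
and L\'evy processes. {\em Ann. Probab.}, 35, 2007.

\bibitem{BGJ} K.~Bichteler, J.-B.~Gravereaux and J.~Jacod.
{\em Malliavin Calculus for Processes with Jumps}. Gordon and Breach, 1987.

\bibitem{BP20} J.-C.~Breton and N.~Privault. Integrability and regularity of the
flow of stochastic differential equations with jumps.
{\em Theory Probab. Appl.}, 65, 2020. arXiv:1902.03542.

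\bibitem{BP22} J.-C.~Breton and N.~Privault. Wasserstein distance estimates for
stochastic integrals by forward-backward stochastic calculus.
{\em Potential Anal.}, 56, 2022.

\bibitem{BP} J.-C.~Breton and N.~Privault. Wasserstein distance estimates for
jump-diffusion processes. {\em Stochastic Process. Appl.}, 172, 2024.
Statements and numbering refer to the preprint arXiv:2212.04766.

\bibitem{EJS} N.~El~Karoui, M.~Jeanblanc-Picqu\'e and S.E.~Shreve. Robustness of
the Black and Scholes formula. {\em Math. Finance}, 8, 1998.

\bibitem{GS} I.I.~Gihman and A.V.~Skorohod.
{\em Stochastic Differential Equations}. Springer, 1972.

\bibitem{JKL} E.R.~Jakobsen, K.H.~Karlsen and C.~La~Chioma. Error estimates for
approximate solutions to Bellman equations associated with controlled
jump-diffusions. {\em Numer. Math.}, 110, 2008.

\bibitem{JM} A.~Javeed and J.~Milz. Sampling error in time-discretized
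stochastic optimal control. Preprint arXiv:2611.31632, 2026.

\bibitem{Krylov} N.V.~Krylov. On the rate of convergence of finite-difference
approximations for Bellman's equations with variable coefficients.
{\em Probab. Theory Related Fields}, 117, 2000.

\bibitem{LB} L.~Lorenzi and M.~Bertoldi.
{\em Analytical Methods for Markov Semigroups}. Chapman \& Hall/CRC, 2007.

\bibitem{PT} P.~Protter and D.~Talay. The Euler scheme for L\'evy driven
stochastic differential equations. {\em Ann. Probab.}, 25, 1997.

\bibitem{TT} D.~Talay and L.~Tubaro. Expansion of the global error for numerical
schemes solving stochastic differential equations.
{\em Stochastic Anal. Appl.}, 8, 1990.

\end{thebibliography}
\end{document}
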